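\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[round,authoryear]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[dvipsnames]{xcolor}
\usepackage[colorlinks=true,linkcolor=MidnightBlue,citecolor=MidnightBlue,
            urlcolor=MidnightBlue]{hyperref}

\setlist{nosep}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\1}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}

\title{A Pathwise Proof of the Criterion for\\ Contrarian Social Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{IL2026} characterize complete belief learning among agents who pay for
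information and prefer less popular actions. We give a short proof of their
theorem under the same assumptions. A single inequality, valid after each
observed action, bounds the net value of information at any cutoff in terms of
the entry fee, the realized change in the public belief, and a one-sided
distance from the current cutoff. A telescoping sum shows that this distance is
small infinitely often. The argument needs neither convergence of popularity
nor a variance bound on belief increments. It also limits the information value
left at the terminal belief when fees and popularity updates do not vanish.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Suppose that an analyst recommends buying a stock and that the market hardly
revises its view. The absence of a reaction says something about her options.
Had profitable research been available, she would have undertaken some, and her
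recommendation would have been news. Nor would research have paid if her
incentives had leaned further toward recommending a purchase. We show that this
observation about one recommendation leads directly to the condition under
which a sequence of contrarian analysts learns the truth.

The setting is that of \citet{IL2026}. Agents move in turn, buy an experiment if
they wish, and take a binary action. They want to match an unknown state and to
avoid the action that has been popular so far. Popularity therefore sets the
posterior cutoff at which an agent switches actions. The main result of that
paper, its Theorem~3.2, assumes vanishing entry fees and vanishing, nonsummable
popularity updates. It states that beliefs converge to the truth from all
interior priors and initial conditions precisely when, at each interior belief,
some experiment is worth more than its cost at some feasible cutoff.

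The original proof, which is the only one we know, establishes two convergence
results. The first is that the values of the purchased experiments tend to zero.
It follows from the Cauchy--Schwarz inequality and the orthogonality of
martingale increments. The second is that popularity converges to the level that
most favors acquisition. It is proved by constructing invariant neighborhoods,
with separate arguments for interior and boundary limits and for the absence of
a contrarian motive. The maximum theorem then connects the two results.

Our proof uses neither convergence result. We bound information value by the
belief change that actually occurs, whichever action is taken, and we do so for
all cutoffs at once. The bound has the following consequence. If information
remains profitable at some feasible cutoff while beliefs settle down, then every
late action must move popularity toward that cutoff from a distance bounded away
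from zero. Small steps with an infinite sum cannot do this forever. Apart from
the almost-sure convergence of a bounded martingale, the argument that locates
the limiting belief is a calculation along a single path, and it treats all
parameter values together.

The calculation does not use the vanishing of fees or updates until its last
line. It therefore also shows that the attainable net value of information at
the limiting belief is at most $\limsup_t(F_t+k\gamma_t)$, where $F_t$ is the
fee, $k$ the contrarian intensity, and $\gamma_t$ the updating weight. Under the
learning criterion, small permanent fees and small constant weights thus leave
only a small error in beliefs.

The model and the criterion belong to \citet{IL2026}, who take the payoffs from
\citet{EysterEtAl2014}. The latter paper, with exogenous signals, identifies the
role of small changes in congestion and the possibility of uninformative cycles.
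The plan of showing that information is useless at a limiting belief is
standard; see \citet{SmithSorensen2000} and \citet{KartikEtAl2024}, and
\citet{Ali2018} for costly information.

Both of our lemmas draw on familiar ideas. The fact that the updated public
belief lies on the same side of the cutoff as the agent's posterior is the
overturning principle of \citet{Sorensen1996} and
\citet{SmithSorensen2000}.\footnote{\citet[Lemma~2]{ArieliEtAl2023} give a short
statement and proof.} Ivanik and Lukyanov use it to track popularity, and
separately average private posteriors within each action to bound information
value in expectation. Our first lemma merges these two observations into one
inequality for the realized action. Our second lemma is the squared-distance
argument from the analysis of subgradient methods
\citep{Shor1985,BoydMutapcic2008}. The contribution lies in the one-sided form
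of the first lemma, which makes so weak a statement about popularity sufficient.

Section~\ref{sec:model} describes the model and derives the inequality.
Section~\ref{sec:criterion} proves the theorem. Section~\ref{sec:persistent},
which is not needed for that proof, considers persistent fees and updates.
Section~\ref{sec:conclusion} closes the paper.

\section{Model and the information in one action}\label{sec:model}

\subsection{Beliefs, popularity, and payoffs}

The state $\theta\in\{0,1\}$ equals 1 with prior probability $\mu_1\in(0,1)$.
Agent $t=1,2,\ldots$ sees the earlier actions, which generate
$\mathcal H_{t-1}=\sigma(a_1,\ldots,a_{t-1})$, and chooses $a_t\in\{0,1\}$. The
public belief $\mu_t=\Prb(\theta=1\mid\mathcal H_{t-1})$ is a bounded
martingale. By Doob's theorem, every bounded martingale converges almost surely,
and we write $\mu_\infty$ for the limit. Belief learning is \emph{complete} if
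$\mu_\infty=\theta$ almost surely.

The popularity of action 1 starts at $z_1\in[0,1]$ and follows
\begin{equation}\label{eq:update}
 z_{t+1}=z_t+\gamma_t(a_t-z_t),\qquad
 0<\gamma_t\leq1,\qquad \sum_{t\geq1}\gamma_t=\infty,
\end{equation}
where the gains $\gamma_t$ are deterministic. For a given $k\geq0$, action 1
pays $\theta-kz_t$ and action 0 pays $1-\theta-k(1-z_t)$. An agent with
posterior $q$ thus takes action 1 if $q>c_t$ and action 0 if $q<c_t$, where
\begin{equation}\label{eq:cutoff}
 c_t=c_k(z_t),\qquad c_k(z)=\tfrac12+k\bigl(z-\tfrac12\bigr).
\end{equation}
Her expected payoff from doing so is $(1-k)/2+|q-c_t|$.

\subsection{The choice of information}

Before acting, agent $t$ selects an experiment $e$ from a menu $\mathcal E$. At
public belief $\mu$, it yields a private posterior $Q\in[0,1]$ with distribution
$\nu_{\mu,e}$. She pays $C(e)$ and, unless $e$ is the null experiment $e_0$, a
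deterministic entry fee $F_t\geq0$. The following assumptions are maintained
throughout, and all primitives and selection rules are commonly known.

\begin{assumption}\label{ass:menu}
The menu $\mathcal E\ni e_0$ is compact and metric. The map
$(\mu,e)\mapsto\nu_{\mu,e}$ is weakly continuous, $\nu_{\mu,e}$ has mean $\mu$,
and $\nu_{\mu,e_0}=\delta_\mu$. The cost $C:\mathcal E\to[0,\infty)$ is
continuous and vanishes at $e_0$.
\end{assumption}

\begin{assumption}\label{ass:ties}
An agent chooses $e_0$ whenever it is optimal, and otherwise picks an optimal
experiment by a fixed deterministic rule. She takes action 1 when indifferent
between the actions.
\end{assumption}

The gross value of an experiment and the best value net of base cost are
\[
 D_e(\mu,c)=\E_{\nu_{\mu,e}}|Q-c|-|\mu-c|,\qquad
 W(\mu,c)=\max_{e\in\mathcal E}\{D_e(\mu,c)-C(e)\}\geq0.
\]
In equilibrium, agent $t$ chooses $e_t$ to maximize
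$D_e(\mu_t,c_t)-C(e)-F_t\1\{e\neq e_0\}$. She therefore buys information if and
only if $W(\mu_t,c_t)>F_t$. Let $Q_t$ be her posterior. Since she knows the
history and her own action, iterated expectations give
\begin{equation}\label{eq:bayes}
 \mu_{t+1}=\E[Q_t\mid\mathcal H_t].
\end{equation}
In particular, the public belief stays put after a null experiment.

\subsection{What an observed action says about information value}

For either sign $s\in\{-1,1\}$, we have $|x-y|=2\max\{sx,sy\}-s(x+y)$. Because
$Q$ has mean $\mu$, it follows that
\begin{equation}\label{eq:identity}
 D_e(\mu,c)=2\E_{\nu_{\mu,e}}\max\{sQ,sc\}-2\max\{s\mu,sc\}.
\end{equation}
We apply this identity with the sign of the observed action, $s_t=2a_t-1$. Write
$x_+=\max\{x,0\}$.

\begin{lemma}\label{lem:action}
After any history $(a_1,\ldots,a_t)$ of positive probability, every
$e\in\mathcal E$ and every $c\in\mathbb R$ satisfy
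\[
 D_e(\mu_t,c)-C(e)\leq F_t+2|\mu_{t+1}-\mu_t|+2[s_t(c-c_t)]_+.
\]
\end{lemma}

\begin{proof}
Fix the history, so that $s=s_t$, $e_t$, $c_t$, $\mu_t$, and $\mu_{t+1}$ are
constants. Put $M_e(c)=2\E_{\nu_{\mu_t,e}}\max\{sQ,sc\}$. By
\eqref{eq:identity},
\[
 D_e(\mu_t,c)\leq M_e(c)-2s\mu_t\leq M_e(c_t)-2s\mu_t+2[s(c-c_t)]_+.
\]
The same identity shows that $M_e(c_t)-D_e(\mu_t,c_t)$ does not depend on $e$.
Optimality of $e_t$ and nonnegativity of costs and fees therefore give
\[
 M_e(c_t)-C(e)\leq M_{e_t}(c_t)+F_t.
\]
Let $\pi>0$ be the probability of the observed action given the earlier ones.
When that action is taken, $sQ_t\geq sc_t$, and $Q_t$ has conditional mean
$\mu_{t+1}$ by \eqref{eq:bayes}. When it is not taken, $sQ_t\leq sc_t$. Hence
$sc_t\leq s\mu_{t+1}$ and
\[
 M_{e_t}(c_t)=2\pi s\mu_{t+1}+2(1-\pi)sc_t\leq2s\mu_{t+1}.
\]
Adding the three displayed inequalities proves the claim.
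\end{proof}

To interpret the bound, suppose that action 1 is observed, that the belief
barely moves, and that the fee is small. The last term is zero for $c\leq c_t$,
so no experiment can be very profitable at the current cutoff or at any lower
one. Substantial profit is possible only at higher cutoffs, and action 1 moves
popularity in just that direction.

\section{Where beliefs can settle}\label{sec:criterion}

\subsection{Popularity along a subsequence}

The only fact we need about popularity is that it cannot keep approaching a
fixed point from a distance. This holds for arbitrary actions, optimal or not.

\begin{lemma}\label{lem:popularity}
For any action sequence, any $z\in[0,1]$, and any $\varepsilon>0$, there are
infinitely many dates at which $2s_t(z-z_t)\leq\gamma_t+\varepsilon$.
\end{lemma}

\begin{proof}
Write $z_{t+1}=z_t+s_th_t$, where $h_t=\gamma_ts_t(a_t-z_t)\in[0,\gamma_t]$.
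Since $s_ta_t\geq s_tz$, a date at which the inequality fails has
$h_t\geq\gamma_t\varepsilon/2$, and so
\[
 (z-z_t)^2-(z-z_{t+1})^2=h_t\bigl[2s_t(z-z_t)-h_t\bigr]
 \geq\gamma_t\varepsilon^2/2.
\]
This cannot hold at all large dates, because the left side telescopes to at most
one whereas $\sum_t\gamma_t=\infty$.
\end{proof}

\subsection{The learning criterion}

Let $\widehat c_k(\mu)$ be the point nearest to $\mu$ in the interval of
feasible cutoffs $c_k([0,1])=[(1-k)/2,(1+k)/2]$, and set
$G_k(\mu)=W(\mu,\widehat c_k(\mu))$. Given a feasible $c$, choose the sign $s$
so that $sc\leq s\mu$. Then $sc\leq s\widehat c_k(\mu)\leq s\mu$, and
\eqref{eq:identity} gives $D_e(\mu,c)\leq D_e(\mu,\widehat c_k(\mu))$ for all
$e$. Thus
\begin{equation}\label{eq:G}
 G_k(\mu)=\max_{z\in[0,1]}W(\mu,c_k(z)).
\end{equation}

\begin{theorem}[{\citealp[Theorem~3.2]{IL2026}}]\label{thm:main}
Fix $k\geq0$, gains satisfying \eqref{eq:update} with $\gamma_t\to0$, and fees
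$F_t\to0$, at any rate.
\begin{enumerate}[label=(\roman*)]
 \item For each $\mu_1\in(0,1)$ and $z_1\in[0,1]$, we have
 $G_k(\mu_\infty)=0$ almost surely.
 \item Belief learning is complete for all $\mu_1\in(0,1)$ and $z_1\in[0,1]$ if
 and only if $G_k>0$ on $(0,1)$.
 \item When $k\geq1$, this condition says that $W(\mu,\mu)>0$ for all
 $\mu\in(0,1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Fix a path on which $\mu_t$ converges and every initial history has positive
probability. There are countably many finite histories, so almost every path
qualifies. Choose $z\in[0,1]$ and $e\in\mathcal E$ such that, with $c=c_k(z)$,
\[
 G_k(\mu_\infty)=D_e(\mu_\infty,c)-C(e).
\]
These may depend on the path, since the lemmas hold for all $z$ and $e$ at once.
Let $\varepsilon>0$. As $c-c_t=k(z-z_t)$, Lemmas~\ref{lem:action}
and~\ref{lem:popularity} give
\[
 D_e(\mu_t,c)-C(e)\leq F_t+2|\mu_{t+1}-\mu_t|+k(\gamma_t+\varepsilon)
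 \qquad\text{for infinitely many }t.
\]
The left side tends to $G_k(\mu_\infty)$ by weak continuity, and
$\mu_{t+1}-\mu_t\to0$. Since $\varepsilon$ is arbitrary,
\begin{equation}\label{eq:limit}
 0\leq G_k(\mu_\infty)\leq\limsup_{t\to\infty}\,(F_t+k\gamma_t).
\end{equation}
The right side is zero by hypothesis.

(ii) Conditioning on $\mathcal H_{t-1}$ gives
$\E[(\theta-\mu_t)^2]=\E[\mu_t(1-\mu_t)]$, so by bounded convergence
\begin{equation}\label{eq:error}
 \E[(\theta-\mu_\infty)^2]=\E[\mu_\infty(1-\mu_\infty)].
\end{equation}
If $G_k>0$ on $(0,1)$, part (i) puts $\mu_\infty$ in $\{0,1\}$, and
\eqref{eq:error} yields $\mu_\infty=\theta$ almost surely. If instead
$G_k(\mu)=0$ for some $\mu\in(0,1)$, take $\mu_1=\mu$. By \eqref{eq:G}, an agent
with this public belief has $W(\mu,c_t)=0\leq F_t$ and selects $e_0$. By
induction $\mu_t=\mu$ at all dates, and learning is incomplete.

(iii) For $k\geq1$, every point of $[0,1]$ is a feasible cutoff, so
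$\widehat c_k(\mu)=\mu$.
\end{proof}

The proof never asks which experiments are bought, or whether purchases
eventually stop. It compares each agent's choice with one fixed alternative $e$,
evaluated at one fixed cutoff $c$. For this reason, part (i) uses continuity
only in the belief, and the cases $k=0$ and $z\in\{0,1\}$ need no attention of
their own.

\section{When fees and gains do not vanish}\label{sec:persistent}

Inequality~\eqref{eq:limit} was derived without assuming that $F_t$ or
$\gamma_t$ tends to zero. It thus applies to a permanent fee and to a popularity
index that discounts old actions at a constant rate.

\begin{corollary}\label{cor:persistent}
Under \eqref{eq:update}, let $\eta=\limsup_t(F_t+k\gamma_t)$. Then
$G_k(\mu_\infty)\leq\eta$ almost surely. If $G_k>0$ on $(0,1)$, then for each
$\delta\in(0,1/2)$ there is $\eta_\delta>0$ such that $\eta<\eta_\delta$ implies
$\E[(\theta-\mu_\infty)^2]\leq\delta$ for every prior and initial index.
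\end{corollary}

\begin{proof}
The first claim is \eqref{eq:limit}. By \eqref{eq:G}, $G_k$ is a supremum of
continuous functions of $\mu$ and hence lower semicontinuous. It therefore has a
positive minimum $\eta_\delta$ on $[\delta,1-\delta]$. If $\eta<\eta_\delta$,
then $\mu_\infty$ almost surely avoids this interval, and \eqref{eq:error} gives
the second claim.
\end{proof}

With a constant fee $F$ and vanishing gains, the corollary gives
$G_k(\mu_\infty)\leq F$, the conclusion about terminal beliefs in
Proposition~5.2 of \citet{IL2026}. Their Proposition~4.2 shows that a large
constant gain can end acquisition at a belief close to $1/2$. The corollary
rules out such an outcome for small gains when the criterion holds.

The term $k\gamma_t$ has the right order, as a cycle of the kind studied by
\citet{EysterEtAl2014} shows. Take $k\in(0,1]$, a constant gain $\gamma$, and no
fee, and put $b=k\gamma/(4-2\gamma)$. Let the only non-null experiment reveal
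the state at cost $1/2-b$. At belief $1/2$ and cutoff $c\in[0,1]$, its net value
is $b-|c-1/2|$. From $\mu_1=1/2$ and $z_1=1/(2-\gamma)$, the index alternates
between $z_1$ and $1-z_1$, the cutoff alternates between $1/2+b$ and $1/2-b$,
and nobody buys information. Hence $G_k(\mu_\infty)=b>k\gamma/4$.

\section{Conclusion}\label{sec:conclusion}

The criterion for contrarian social learning follows from two elementary facts.
An action that hardly changes the public belief shows that information is of
little net value at the current cutoff and at every cutoff more favorable to
that action. Popularity, for its part, cannot approach a fixed level from a
distance forever. Together these facts exclude any limiting belief at which
information could still be made profitable.

The argument does not identify the limit of popularity. That limit is not part
of the criterion, but it matters for the long-run frequency of correct actions,
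for which we refer to the analysis of \citet{IL2026}.

\begin{thebibliography}{99}

\bibitem[Ali(2018)]{Ali2018}
Ali, S. Nageeb (2018).
\newblock Herding with costly information.
\newblock \emph{Journal of Economic Theory} 175, 713--729.

\bibitem[Arieli et al.(2023)]{ArieliEtAl2023}
Arieli, Itai, Yakov Babichenko, Stephan M\"uller, Farzad Pourbabaee, and Omer
Tamuz (2023).
\newblock The hazards and benefits of condescension in social learning.
\newblock \href{https://arxiv.org/abs/2301.11237}{arXiv:2301.11237}.

\bibitem[Boyd and Mutapcic(2008)]{BoydMutapcic2008}
Boyd, Stephen, and Almir Mutapcic (2008).
\newblock Subgradient methods.
\newblock Notes for EE364b, Stanford University.

\bibitem[Eyster et al.(2014)]{EysterEtAl2014}
Eyster, Erik, Andrea Galeotti, Navin Kartik, and Matthew Rabin (2014).
\newblock Congested observational learning.
\newblock \emph{Games and Economic Behavior} 87, 519--538.

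\bibitem[Ivanik and Lukyanov(2026)]{IL2026}
Ivanik, Vasilii, and Georgy Lukyanov (2026).
\newblock Contrarian incentives and costly social learning.
\newblock \href{https://arxiv.org/abs/2508.21446}{arXiv:2508.21446}, version
dated 14 September 2026; first posted August 2025.

\bibitem[Kartik et al.(2024)]{KartikEtAl2024}
Kartik, Navin, SangMok Lee, Tianhao Liu, and Daniel Rappoport (2024).
\newblock Beyond unbounded beliefs: How preferences and information interplay
in social learning.
\newblock \emph{Econometrica} 92(4), 1033--1062.

\bibitem[Shor(1985)]{Shor1985}
Shor, Naum Z. (1985).
\newblock \emph{Minimization Methods for Non-Differentiable Functions}.
\newblock Berlin: Springer.

\bibitem[Smith and S{\o}rensen(2000)]{SmithSorensen2000}
Smith, Lones, and Peter S{\o}rensen (2000).
\newblock Pathological outcomes of observational learning.
\newblock \emph{Econometrica} 68(2), 371--398.

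\bibitem[S{\o}rensen(1996)]{Sorensen1996}
S{\o}rensen, Peter (1996).
\newblock \emph{Rational Social Learning}.
\newblock Ph.D. thesis, Massachusetts Institute of Technology.

\end{thebibliography}
\end{document}
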